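\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}\newcommand{\fk}{\mathfrak k}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\YB}{\mathrm{YB}}\newcommand{\GYB}{\mathrm{GYB}}
\newcommand{\CYB}{\mathrm{CYB}}
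\newcommand{\ad}{\operatorname{ad}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sq}{\mathsf q}\newcommand{\pp}{\mathsf p}
\newcommand{\tw}{\widetilde{\varpi}}\newcommand{\rS}{r^{\mathrm{Sch}}}

\title[Folding with spectral parameter]{Folded classical dynamical $r$-matrices with spectral parameter and the boundary KZB connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We fold and contract classical dynamical $r$-matrices with spectral parameter along any finite group, over any finite dimensional dynamical Lie algebra, and we compute the curvature of the resulting first order differential operators. The folding theories of Stokman and of Skrypnyk are special cases. This solves a problem posed by Stokman.

For every involution of a semisimple Lie algebra we obtain an explicit flat elliptic boundary Knizhnik-Zamolodchikov-Bernard (KZB) connection. It has spins at the four half-periods and includes the direction of the modular parameter. Without spectral parameter we find the exact condition under which a twisted symmetric function folds to a solution of the coupled classical dynamical Yang-Baxter equations, and we correct the classification of the twisted symmetric $r$-matrices in Schiffmann's family.
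\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a complex associative algebra and $\fl\subseteq U$ a finite dimensional Lie subalgebra. Let a finite group $G$ act on $U$, preserving $\fl$, and on a set of spectral parameters. In this paper we turn $G$-symmetric classical dynamical $r$-matrices $r(z,w):\fl^*\to U\otimes U$ into consistent systems of first order differential equations.

The construction depends on a character $\chi$ of $G$. Let $\fa\subseteq\fl$ be the $\chi$-eigenspace and let $\fm=\fl^G$. We put $r(z,z)=0$, restrict to $\fa^*$, and define
\[
s(z,w)=\frac1{|G|}\sum_{g\in G}(1\otimes g^{-1})\,r(z,gw),\qquad \cD_i=E_i+\sum_n s_{in}.
\]
Here $E_i$ is the gradient on $\fa^*$ placed in the $i$-th tensor leg, and the term $n=i$ is a symmetrised contraction. Theorem \ref{main} states that
\begin{equation}\label{curv}
[\cD_i,\cD_j]=-\sum_yF^y_{ij}\,\mu(y).
\end{equation}
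The sum runs over a basis of $\fm$, the coefficients $F^y$ are explicit, and $\mu$ is an action of $\fm$ commuting with the $\cD_i$. So the $\cD_i$ commute on $\fm$-invariants. If $r$ depends on $z-w$, the same holds for $k\partial_{z_i}+\cD_i$ at every level $k$.

Stokman's folding theorem \cite[\S 5]{St} is the case in which $|G|=2$, the involution acts by $-1$ on all of $\fl$, and there is no spectral parameter. It was abstracted from the asymptotic boundary KZB equations for split real groups \cite{SR}. For non-split groups, commuting asymptotic operators were obtained in \cite{RS} by radial component methods. The case $\fl=0$ is Skrypnyk's folding of non-dynamical $r$-matrices \cite{Sk1,Sk2}; see \cite{VY,CC} for cyclic groups. Stokman \cite[Rem.~7.3(2)]{St} asked whether the two theories descend from a single one with both dynamical and spectral parameters. Theorem \ref{main} provides that theory.

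Our main application is elliptic. The KZB connection of Felder and Wieczerkowski \cite{FW} consists of first order operators together with a heat operator in the modular parameter $\tau$. Theorem \ref{ell} gives a boundary version of the whole connection for every symmetric pair, split or not. It also allows different involutions at the four half-periods. The heat operator is not obtained by folding alone. It needs a scalar potential, which we determine.

For Chevalley involutions the shape of the first order operators is announced without proof in \cite[\S 2.3]{St}, with reference to forthcoming work of Reshetikhin and Stokman. We are not aware that this work has appeared. For $\mathfrak{sl}_2$, elliptic dynamical boundary KZ equations were studied by Gould, Zhang and Zhao \cite{GZZ}, and a heat operator without bulk points was derived by Kolb \cite{K}. Classical spin Inozemtsev systems are constructed in \cite{DZ}. KZB connections twisted by finite groups of translations are treated in \cite{CG}, and Poisson involutions attached to dynamical $r$-matrices in \cite{X}.

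The paper is organised as follows. Section \ref{S2} expresses $[\cD_i,\cD_j]$ through a single three-point function. Section \ref{S3} proves \eqref{curv} and recovers the two earlier folding theories. Section \ref{S4} constructs the boundary KZB connection and proves that it is flat. Section \ref{S5} returns to the setting of \cite{St}. There we show that the Yang-Baxter equation for $r$ can be weakened to a condition that is both necessary and sufficient. We also determine the twisted symmetric members of Schiffmann's family. There are more of them than stated in \cite[Thm.~6.10]{St}.

\medskip\noindent
{\it Conventions:} Algebras are unital and complex, and functions are meromorphic. We write $a\circ b=\frac12(ab+ba)$. Results of \cite{St} are numbered as in the arXiv version.

\section{Commutators of first order differential operators}\label{S2}

Let $\fa\subseteq U$ be a finite dimensional subspace with a fixed basis. Sums over $x$ run over this basis, and $\partial_x$ is the partial derivative on $\fa^*$ with respect to the coordinate $\lambda(x)$. Put $E_i=\sum_xx_i\partial_x$, where the subscript indicates the tensor leg.

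Let $X$ be a set and $X^\circ\subseteq X$ a subset. Fix \emph{bulk points} $z_1,\dots,z_N\in X^\circ$ and \emph{boundary points} $z_{N+1},\dots,z_L\in X$. We allow repeated indices in the leg notation. Namely, $(u^1\otimes\cdots\otimes u^d)_{i_1\cdots i_d}\in U^{\otimes L}$ is the product of $(u^1)_{i_1},\dots,(u^d)_{i_d}$, averaged over the $d!$ orderings. For a $U^{\otimes d}$-valued function $f$ of $d$ points we put
\[
f_{i_1\cdots i_d}=f(z_{i_1},\dots,z_{i_d})_{i_1\cdots i_d}.
\]
Thus $f_{21}$ interchanges both the legs and the points. A tensor that is skew in two legs is sent to zero when these legs receive the same index.

Let $s(z,w):\fa^*\to U^{\otimes2}$ be given for all $z\in X^\circ$ and $w\in X$, including $w=z$.

\begin{defi}
For $1\le i\le N$ put $\cD_i=E_i+\sum_{n=1}^Ls_{in}$. Define functions of three and of two points by
\begin{align*}
\GYB(s)&=[s_{12},s_{23}]+[s_{13},s_{21}]+[s_{13},s_{23}]+E_1(s_{23})-E_2(s_{13}),\\
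C(x)&=[x_1,s_{21}]-[x_2,s_{12}]\qquad(x\in\fa).
\end{align*}
\end{defi}

For $\fa=0$, the equation $\GYB(s)=0$ is the generalised classical Yang-Baxter equation. Its use together with a symmetrised diagonal term goes back to \cite{Sk1}. Dynamical equations of this shape occur in \cite{F2}.

\begin{prop}\label{comm}
For $1\le i\ne j\le N$,
\[
[\cD_i,\cD_j]=\sum_{n=1}^L\GYB(s)_{ijn}+\sum_xC(x)_{ij}\circ\partial_x .
\]
Here $\GYB(s)$ is computed in $U^{\otimes3}$ before its legs are placed.
\end{prop}

\begin{proof}
For $n\ne i,j$, the terms of the commutator involving leg $n$ add up to $\GYB(s)_{ijn}$. The remaining terms are
\begin{equation}\label{rest}
[s_{ii},s_{ji}]+[s_{ij},s_{jj}]+[s_{ij},s_{ji}]+E_i(s_{jj})-E_j(s_{ii})+[E_i,s_{ji}]-[E_j,s_{ij}].
\end{equation}
Write $s_{ij}=\sum a_ib_j$ and $s_{ji}=\sum a'_ib'_j$. The Leibniz rule gives $[s_{13},s_{21}+s_{23}]_{iji}=[s_{ii},s_{ji}]$ and $[s_{12}+s_{13},s_{23}]_{ijj}=[s_{ij},s_{jj}]$. Hence
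\begin{align*}
\GYB(s)_{iji}&=[s_{ii},s_{ji}]+\sum(a\circ a')_i[b,b']_j+\sum_xx_i\circ\partial_x(s_{ji})-E_j(s_{ii}),\\
\GYB(s)_{ijj}&=[s_{ij},s_{jj}]+\sum[a,a']_i(b\circ b')_j+E_i(s_{jj})-\sum_xx_j\circ\partial_x(s_{ij}).
\end{align*}
The second terms of these two lines add up to $[s_{ij},s_{ji}]$. For any function $f$ we have
\begin{equation}\label{Ef}
[E_i,f]=\sum_x\bigl(x_i\circ\partial_x(f)+[x_i,f]\circ\partial_x\bigr).
\end{equation}
Applying this to the last two terms of \eqref{rest} completes the proof.
\end{proof}

\section{Folding along a finite group}\label{S3}

Let $G$ be a finite group acting on $U$ by automorphisms and acting on $X$. We assume that $X^\circ$ is a union of free orbits. Fix a character $\chi:G\to\CC^\times$ and a finite dimensional $G$-stable Lie subalgebra $\fl\subseteq U$. Put
\[
\fa=\{x\in\fl\mid gx=\chi(g)x\ \ \forall g\in G\},\qquad \fm=\fl^G .
\]
Choose a basis of $\fl$ adapted to its isotypic decomposition. Sums over $\ell$, $x$ and $y$ run over the basis elements of $\fl$, $\fa$ and $\fm$, respectively. We identify $\fa^*$ with the space of functionals on $\fl$ that vanish on the other isotypic components.

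For $\ell'\in\fl$ consider the vector field $v_{\ell'}=\sum_\ell\lambda([\ell',\ell])\partial_\ell$ on $\fl^*$. For $y\in\fm$ the map $\ad y$ commutes with $G$. Hence $v_y$ is tangent to $\fa^*$, where it equals $\sum_x\lambda([y,x])\partial_x$.

For a tensor-valued function $f$ of several points, let $g^{(i)}f$ be obtained by replacing the $i$-th point $z$ by $gz$ and applying $g^{-1}$ to the $i$-th leg. Define the idempotents
\[
P_i=\frac1{|G|}\sum_gg^{(i)},\qquad Q_i=\frac1{|G|}\sum_g\chi(g)g^{(i)}.
\]
Those with different indices commute. On constants in $\fl$ they are the projections onto $\fm$ and $\fa$. Since $g^{(i)}$ is multiplicative,
\begin{equation}\label{rules}
\begin{aligned}
P_if=f&\ \Longrightarrow\ P_i[f,f']=[f,P_if'],\quad Q_i[f,f']=[f,Q_if'],\\
Q_if=f&\ \Longrightarrow\ Q_i[f,f']=[f,P_if'].
\end{aligned}
\end{equation}

Let $r(z,w):\fl^*\to U^{\otimes2}$ be given for all $z\ne w$ in $X$ with at least one of them in $X^\circ$. We assume that it is regular at generic points of $\fa^*$, and \emph{we set $r(z,z)=0$}. With $E^\fl_i=\sum_\ell\ell_i\partial_\ell$, put
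\[
\YB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]+E^\fl_1(r_{23})-E^\fl_2(r_{13})+E^\fl_3(r_{12}).
\]

\begin{defi}\label{sym}
We call $r$ a $(G,\chi)$-symmetric classical dynamical $r$-matrix if
\begin{enumerate}
\item[(R1)] $r_{21}=-r_{12}$,
\item[(R2)] $[\ell_1+\ell_2,r]+v_\ell(r)=0$ for all $\ell\in\fl$,
\item[(R3)] $\YB(r)$ vanishes on $\fa^*$ at all triples of distinct points in $X^\circ\times X^\circ\times X$,
\item[(R4)] $\chi(g)g^{(1)}g^{(2)}r=r$ on $\fa^*$ for all $g\in G$.
\end{enumerate}
\end{defi}

Conditions (R1)--(R3) are the usual axioms \cite{EV}, except that (R3) is only imposed on $\fa^*$. Define on $\fa^*$
\[
s=P_2r,\qquad F^y=Q_1Q_2\,\partial_y(r),\qquad
\mu(y)=\sum_{n=1}^Ly_n+v_y+\tfrac12\tr_\fa(\ad y)+\tfrac12\tr_\fm(\ad y).
\]
The second leg of $s(z,w)$ is fixed by the stabiliser $G_w$ of $w$. So at a boundary point $w$ one only needs a module over $U^{G_w}$.

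\begin{lem}\label{fold}
If $r$ satisfies \textup{(R1)}, \textup{(R2)} and \textup{(R4)}, then on $\fa^*$
\[
\GYB(s)=Q_1Q_2P_3\YB(r)-\sum_yF^y\otimes y,\qquad C(x)=-\sum_y\lambda([y,x])F^y .
\]
\end{lem}

\begin{proof}
By (R4) and (R1),
\begin{equation}\label{PQ}
s_{12}=P_2r=Q_1r,\qquad s_{21}=-P_1r=-Q_2r .
\end{equation}
Therefore
\[
Q_1P_3[r_{12},r_{23}]=[s_{12},s_{23}],\quad Q_2P_3[r_{12},r_{13}]=[s_{13},s_{21}],\quad Q_1Q_2[r_{13},r_{23}]=[s_{13},s_{23}].
\]
By \eqref{rules}, each right hand side is fixed by the remaining idempotent. Next, $Q_1Q_2P_3$ sends $E_1^\fl(r_{23})$, $E_2^\fl(r_{13})$ and $E_3^\fl(r_{12})$ to $E_1(s_{23})$, $E_2(s_{13})$ and $\sum_yF^y\otimes y$. This proves the first formula.

By \eqref{rules}, \eqref{PQ} and (R2),
\[
C(x)=-Q_1Q_2[x_1+x_2,r]=Q_1Q_2v_x(r).
\]
The $\fa$-component of $[x,\ell]$ is the bracket of $x$ with the $\fm$-component of $\ell$. So $v_x=\sum_y\lambda([x,y])\partial_y$ at points of $\fa^*$, and the second formula follows.
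\end{proof}

\begin{thm}\label{main}
Let $r$ be a $(G,\chi)$-symmetric classical dynamical $r$-matrix. Assume that $z_n\notin Gz_i$ for $1\le i\le N$ and $n\ne i$.
\begin{enumerate}
\item The operators $\cD_i=E_i+\sum_ns_{in}$ commute with $\mu(\fm)$, and
\[
[\cD_i,\cD_j]=-\sum_yF^y_{ij}\,\mu(y)\qquad(1\le i\ne j\le N).
\]
In particular, in any representation they restrict to commuting operators on the functions annihilated by $\mu(\fm)$.
\item Suppose that the bulk points vary in $\CC$, where $G$ acts by maps $z\mapsto\chi(g)z+c_g$. Suppose that $r$ depends holomorphically on them, and that $(\partial_z+\partial_w)r(z,w)=0$ for distinct $z,w\in X^\circ$. Then \textup{(1)} also holds for $\nabla_i=k\partial_{z_i}+\cD_i$, for every $k\in\CC$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $[v_y,E_i]=-\sum_x[y,x]_i\partial_x=-[y_i,E_i]$, so $\mu(y)$ commutes with $E_i$. It commutes with each $s_{in}$ by (R2), since $y$ is $G$-fixed.

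We claim that $(Q_1Q_2P_3\YB(r))_{ijn}=0$ for every $n$. This element is a linear combination of the elements
\[
\bigl((g_1\otimes g_2\otimes g_3)^{-1}\YB(r)(g_1z_i,g_2z_j,g_3z_n)\bigr)_{ijn}\qquad(g_1,g_2,g_3\in G).
\]
If the three points are distinct, the term vanishes by (R3). Otherwise either $n=i$ and $g_3=g_1$, or $n=j$ and $g_3=g_2$, because the bulk orbits are free. By (R1), $\YB(r)$ is alternating under simultaneous permutations of points and legs. So the tensor in question is skew in the two legs at the repeated point. These legs receive the same index, and the term vanishes again.

Proposition \ref{comm} and Lemma \ref{fold} now give
\begin{align*}
-[\cD_i,\cD_j]&=\sum_y\Bigl(F^y_{ij}\circ\sum_ny_n+\sum_x\bigl(\lambda([y,x])F^y_{ij}\bigr)\circ\partial_x\Bigr)\\
&=\sum_y\Bigl(F^y_{ij}\Bigl(\sum_ny_n+v_y+\tfrac12\tr_\fa(\ad y)\Bigr)+\tfrac12[\mu(y),F^y_{ij}]\Bigr).
\end{align*}
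Differentiate (R2) for $y'\in\fm$ in the directions $\partial_y$, and apply $Q_1Q_2$. This yields
\[
\sum_y\bigl([\mu(y'),F_{ij}^y]\otimes y+F_{ij}^y\otimes[y',y]\bigr)=0 .
\]
Take the coefficient of $y'$ in the last leg and sum over the basis elements $y'$. We obtain $\sum_y[\mu(y),F^y_{ij}]=\sum_y\tr_\fm(\ad y)F^y_{ij}$, which proves (1).

(2) Here $\partial_{z_1}P_1=Q_1\partial_{z_1}$, and likewise for the second point. By \eqref{PQ} we have $s_{12}=Q_1P_2r$ and $s_{21}=-P_1Q_2r$. Hence
\[
[\nabla_i,\nabla_j]-[\cD_i,\cD_j]=k(\partial_{z_i}s_{ji}-\partial_{z_j}s_{ij})=-k\bigl(Q_1Q_2(\partial_z+\partial_w)r\bigr)_{ij}=0.\qedhere
\]
\end{proof}

\begin{rema}\label{variants}
Two variants of part (1) hold with the same proof.

(1) If $\fl=\fa$ and $\chi\ne1$, then $\fm=0$ and (R2) is only used in the form $[x_1+x_2,r]=0$. Under that condition $\fa$ may be any subspace.

(2) The automorphism $g_z$ by which $g$ acts may depend on the point $z$. One needs $(gg')_z=g_{g'z}g'_z$, and $g_z|_\fl$ must be independent of $z$.
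\end{rema}

\begin{eg}[Skrypnyk's folding]
For $\fl=0$, Lemma \ref{fold} says that $s$ solves the generalised classical Yang-Baxter equation at points in distinct orbits. The $\cD_i$ are the generalised Gaudin Hamiltonians of \cite{Sk1,Sk2}.
\end{eg}

\begin{eg}[Stokman's folding]\label{step}
Let $\theta$ be an involution of $U$ acting by $-1$ on $\fa$. Let $r:\fa^*\to U^{\otimes2}$ be an $\fa$-invariant solution of $\YB(r)=0$ without spectral parameter. Suppose that it is \emph{$\theta$-twisted symmetric}, that is, $\widetilde r=(\theta\otimes1)r$ is symmetric. Equivalently, $(\theta\otimes\theta)r=r_{21}$. Put $r^\pm=\frac12(\widetilde r\pm r)$.

Let $G=\{\pm1\}$ act on $U$ through $\theta$ and on $X=\mathbb R$ by sign. Take $\chi$ nontrivial and $X^\circ=\mathbb R\setminus\{0\}$. Set $r(z,w)=r$ for $z<w$ and $r(z,w)=-r_{21}$ for $z>w$. Then (R4) is the twisted symmetry, and Remark \ref{variants}(1) applies. For $0<z_1<\dots<z_N$ and $L=N$ we obtain the commuting operators
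\[
\cD_i=E_i-\sum_{n<i}r^+_{ni}-\tfrac12\widetilde r_{ii}-\sum_{n>i}r^-_{in}
\]
of \cite{St}. The three coupled equations $\CYB[t](r^+,r^-)=0$ of \cite{St} are the single equation $\GYB(s)=0$, for the three positions of $z_3>0$ relative to $0<z_1<z_2$. Boundary points at $0$ produce the extra terms of \cite[Cor.~5.8]{St}.
\end{eg}

\section{The boundary KZB connection}\label{S4}

\subsection{Elliptic $r$-matrices}

Let $\fg$ be a semisimple Lie algebra with Killing form $K$, and let $\theta$ be any involution of $\fg$. Let $A,B$ be commuting semisimple automorphisms with $\theta A\theta=A^{-1}$ and $\theta B\theta=B^{-1}$. The basic case is $A=B=1$.

The subalgebra $\fg^{A,B}$ of common fixed points is reductive in $\fg$ and $\theta$-stable. Choose a Cartan subspace $\fa$ of it, that is, a maximal abelian subspace of semisimple elements in its $(-1)$-eigenspace for $\theta$. The centraliser of $\fa$ in $\fg^{A,B}$ is then $\fl=\fm\oplus\fa$, with $\fm$ fixed by $\theta$. We use orthonormal bases of $\fm$ and $\fa$. We write $(\cdot,\cdot)$ for the induced form on $\fa^*$, and $t_\alpha\in\fa$ for the element dual to $\alpha\in\fa^*$.

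For $\nu=(\alpha,a,b)\in\fa^*\times(\CC/\ZZ)^2$ let $\fg_\nu$ be the subspace of $\fa$-weight $\alpha$ on which $A=e^{2\pi\ii a}$ and $B=e^{2\pi\ii b}$. This is a grading with $\fg_0=\fl$ and $\theta\fg_\nu=\fg_{-\nu}$. The Casimir tensor decomposes as $\varpi=\sum_\nu\varpi_\nu$ with $\varpi_\nu\in\fg_\nu\otimes\fg_{-\nu}$. Each $\varpi_\nu$ is $\fl$-invariant, and $(\theta\otimes\theta)\varpi_\nu=(\varpi_\nu)_{21}=\varpi_{-\nu}$. We write $\omega=\varpi_0$.

Let $\vartheta$ be the odd Jacobi theta function and $\wp$ the Weierstrass function of $\Lambda=\ZZ+\ZZ\tau$. The Kronecker function
\[
\phi(u,z)=\frac{\vartheta'(0)\vartheta(u+z)}{\vartheta(u)\vartheta(z)}
\]
has multipliers $1$ and $e^{-2\pi\ii u}$ under $z\mapsto z+1$ and $z\mapsto z+\tau$. It satisfies the heat equation $2\pi\ii\,\partial_\tau\phi=\partial_u\partial_z\phi$ and Fay's identity (see, e.g., \cite{BL})
\begin{equation}\label{fay}
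\phi(u,z)\phi(v,w)=\phi(u+v,z)\phi(v,w-z)+\phi(u+v,w)\phi(u,z-w).
\end{equation}
Letting $w\to z$ and applying $\partial_u-\partial_v$ gives
\begin{equation}\label{cal}
\partial_u\phi(u,z)\,\phi(v,z)-\phi(u,z)\,\partial_v\phi(v,z)=\phi(u+v,z)\bigl(\wp(v)-\wp(u)\bigr).
\end{equation}
For $v=-u$ the right hand side of \eqref{cal} becomes $-\wp'(u)$.

To treat the four half-periods alike, we use spectral parameters $\xi=(z,\eta)\in\CC\times\frac12\ZZ$, which represent the points $z+\eta\tau$. We abbreviate $(z,0)$ to $z$. Put $w_\nu=(\alpha,\lambda)+a\tau-b$ and
\[
\phi_\nu(u,\xi)=e^{2\pi\ii\left(a(z+\eta\tau)+\eta(u+(\alpha,\lambda))\right)}\,\phi(u+w_\nu,z+\eta\tau).
\]
This depends on $a$ and $b$ only modulo $\ZZ$. Define $r$, $h$ and $\dot h$ by
\[
\cR(u,\xi):=\sum_\nu\phi_\nu(u,\xi)\varpi_\nu=\frac\omega u+r(\xi)+u\,h(\xi)+\frac{u^2}2\dot h(\xi)+O(u^3).
\]
We view them as functions of two points through their difference. For a Chevalley involution and $A=B=1$, $r$ is a normalisation of Felder's elliptic $r$-matrix \cite{F}. Twisted and non-abelian versions of it are known, see \cite{FP,CEE,CG}. We derive the identities that we need.

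The properties of $\phi$ give
\begin{gather}
\cR(u,\xi)_{21}=(\theta\otimes\theta)\cR(u,\xi)=-\cR(-u,-\xi),\label{symm}\\
\cR(u,\xi+(m,n))=(1\otimes A^{-m}B^{-n})\cR(u,\xi)\qquad(m,n\in\ZZ),\label{per}\\
\partial_xr=[x_1,h],\qquad\partial_xh=[x_1,\dot h],\qquad2\pi\ii\,\partial_\tau r=\partial_zh.\label{der}
\end{gather}
In \eqref{symm} the subscript only interchanges the legs. Near $z=0$ we have
\[
\phi_\nu(u,z)=z^{-1}+2\pi\ii a+(\vartheta'/\vartheta)(u+w_\nu)+O(z).
\]
Hence $r(z)-\varpi/z$, $h(z)$ and $\dot h(z)$ are regular at $z=0$, and
\begin{equation}\label{h0}
\dot h(0)=-\sum_{\nu\ne0}\wp'(w_\nu)\varpi_\nu .
\end{equation}
By \eqref{per}, $h$ and $\dot h$ are regular at all $\xi\in\ZZ^2$. They keep their true values there, whereas $r(0)=0$ by convention.

\begin{lem}\label{ids}
For three generic points,
\begin{gather}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]+[\omega_{12},h_{23}]-[\omega_{12},h_{13}]+[\omega_{13},h_{12}]=0,\label{YBe}\\
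W:=[h_{13}+h_{23},r_{12}]+[h_{12}+h_{23},r_{13}]-[\omega_{12},\dot h_{23}]+\tfrac12[\omega_{12},\dot h_{13}]+\tfrac12[\omega_{13},\dot h_{12}]=0.\label{W}
\end{gather}
\end{lem}

\begin{proof}
We have $[\varpi_{12},\varpi_{13}]=-[\varpi_{12},\varpi_{23}]=[\varpi_{13},\varpi_{23}]$. Let $\Phi$ be the component of this tensor in $\fg_{\nu_1}\otimes\fg_{\nu_2}\otimes\fg_{\nu_3}$, where $\nu_1+\nu_2+\nu_3=0$. For $f=\sum f_\nu\varpi_\nu$ and $f'=\sum f'_\nu\varpi_\nu$, the corresponding components of $[f_{12},f'_{13}]$, $[f_{12},f'_{23}]$ and $[f_{13},f'_{23}]$ are
\begin{equation}\label{comp}
f_{-\nu_2}f'_{-\nu_3}\Phi,\qquad-f_{\nu_1}f'_{-\nu_3}\Phi,\qquad f_{\nu_1}f'_{\nu_2}\Phi .
\end{equation}
The exponential factors in the $\phi_\nu$ contribute a common factor to the three terms of \eqref{fay}. So for $u_1+u_2+u_3=0$,
\[
[\cR_{12}(-u_2),\cR_{13}(-u_3)]+[\cR_{12}(u_1),\cR_{23}(-u_3)]+[\cR_{13}(u_1),\cR_{23}(u_2)]=0 .
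\]
Split each $\cR$ into its polar part $\omega/u$ and its regular part. The terms with two polar parts add up to $[\omega_{12},\omega_{13}](u_1+u_2+u_3)/u_1u_2u_3=0$. By $\fl$-invariance, the terms with one polar part combine into difference quotients of the regular part. Up to terms of second order they equal
\[
\bigl[\omega_{12},h_{23}+\tfrac{u_2-u_3}2\dot h_{23}\bigr]-\bigl[\omega_{12},h_{13}+\tfrac{u_1-u_3}2\dot h_{13}\bigr]+\bigl[\omega_{13},h_{12}+\tfrac{u_1-u_2}2\dot h_{12}\bigr].
\]
The value of the resulting identity at the origin is \eqref{YBe}. Its derivative in the direction $(0,-1,1)$ is \eqref{W}.
\end{proof}

\subsection{The connection}

Let $G=\{\pm1\}$ act on $U=U(\fg)$ through $\theta$ and on spectral parameters by sign, and let $\chi$ be nontrivial. Take bulk points $z_1,\dots,z_N\in\CC$ with $2z_i\notin\Lambda$ and $z_i\pm z_j\notin\Lambda$ for $i\ne j$. Take the four boundary points $p=(p',p'')\in\{0,\frac12\}^2$, so that $L=N+4$. With $\theta_2=1\otimes\theta$, put
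\[
s(\xi,\xi')=\tfrac12\bigl(r(\xi-\xi')+\theta_2r(\xi+\xi')\bigr),\qquad H(\xi,\xi')=\tfrac12\bigl(h(\xi-\xi')+\theta_2h(\xi+\xi')\bigr),
\]
and define $\dot H$ from $\dot h$ in the same way. By \eqref{symm},
\begin{equation}\label{PQH}
s=P_2r=Q_1r,\qquad H=P_2h=P_1h=H_{21},\qquad\dot H=P_2\dot h=Q_1\dot h .
\end{equation}

Let $\fk_p$ be the fixed subalgebra of the involution $\theta_p=A^{2p'}B^{2p''}\theta$. It contains $\fm$. By \eqref{per} we have $s(\xi,p)=\frac12(1+1\otimes\theta_p)r(\xi-p)$, and similarly for $H$ and $\dot H$. So the following operators have coefficients in $U(\fg)^{\otimes N}\otimes\bigotimes_pU(\fk_p)$.

\begin{defi}
The boundary KZB operators of level $k\in\CC$ are
\[
\nabla_i=k\partial_{z_i}+E_i+\sum_{n=1}^Ls_{in}\quad(1\le i\le N),\qquad
\nabla_\tau=2\pi\ii k\,\partial_\tau+\frac12\sum_x\partial_x^2+\frac12\sum_{m,n=1}^LH_{mn}+V,
\]
where
\[
V=-\frac1{16}\sum_{\nu\ne0}c_\nu\,\wp(w_\nu),\qquad c_\nu=\tr_{\fg_\nu}\Bigl(\sum_y(\ad y)^2\Bigr)-(\alpha,\alpha)\dim\fg_\nu .
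\]
\end{defi}

\begin{thm}\label{ell}
The operators $\nabla_1,\dots,\nabla_N,\nabla_\tau$ commute with $\mu(y)=\sum_ny_n$ for $y\in\fm$, and
\[
[\nabla_i,\nabla_j]=-\sum_y[y_1,h-H]_{ij}\,\mu(y)\quad(i\neq j),\qquad
[\nabla_\tau,\nabla_i]=-\frac12\sum_y\sum_{n=1}^L[y_1,\dot H]_{in}\,\mu(y).
\]
Hence, for any $\fg$-modules $M_1,\dots,M_N$ and $\fk_p$-modules $M_p$, they pairwise commute on functions of $(\lambda,z_1,\dots,z_N,\tau)$ with values in $(M_1\otimes\cdots\otimes M_N\otimes\bigotimes_pM_p)^\fm$.
\end{thm}

\begin{proof}[Proof of the invariance and of the first formula]
All coefficients are $\fm$-invariant. Extend $r$ from $\fa^*$ to $\fl^*$ by adding $\sum_y\lambda(y)[y_1,h]$. By \eqref{der} we then have $\partial_\ell r=[\ell_1,h]$ on $\fa^*$ for all $\ell$, so \eqref{YBe} is (R3). Conditions (R1), (R2) and (R4) follow from \eqref{symm} and from the $\fl$-invariance of the $\varpi_\nu$ and of $\sum_yy\otimes y$.

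Now apply Theorem \ref{main} with $X^\circ=\{\pm z_1,\dots,\pm z_N\}$ and $X=X^\circ\cup\frac12\ZZ^2$. Here $F^y=[y_1,Q_2h]=[y_1,h-H]$. The vector field and the traces in $\mu(y)$ vanish, since $[\fm,\fa]=0$ and $\fm$ is reductive.
\end{proof}

\subsection{The heat operator}

The second formula involves commutators of quadratic elements, and these produce ordering corrections. We first compute the corrections in general.

For a Lie algebra $\mathfrak G$ we identify $S^d\mathfrak G$ with its image in $U(\mathfrak G)$ under symmetrisation, so that $U(\mathfrak G)=\bigoplus_dS^d\mathfrak G$. We extend $\ad$ to $U(\mathfrak G)$. Let $\sq:S^2\mathfrak G\times S^2\mathfrak G\to\mathfrak G$ be the bilinear map with $\sq(a^2,f')=[a,\ad(f')a]$ for $a\in\mathfrak G$.

\begin{lem}\label{order}
For $c\in\mathfrak G$ and $f,f'\in S^2\mathfrak G$, the elements $c\circ f$ and $[f,f']$ lie in $S^3\mathfrak G\oplus\mathfrak G$. Their cubic components are the commutative product and the Lie-Poisson bracket. Their linear components are $\frac16\ad(f)c$ and $\frac13\sq(f,f')$. In particular $\sq$ is skew, and it vanishes on commuting pairs.
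\end{lem}

\begin{proof}
By polarisation we may take $f=a^2$ and $f'=c^2$. The claim for $c\circ f$ is the identity
\[
c\circ a^2=\tfrac13(ca^2+aca+a^2c)+\tfrac16[a,[a,c]].
\]
With $e=[a,c]$ we have $[a^2,c^2]=4\,c\circ(a\circ e)$. By the first claim, its linear component is
\[
\tfrac13\bigl([a,[e,c]]+[e,e]\bigr)=\tfrac13[a,(\ad c)^2a].\qedhere
\]
\end{proof}

We return to $\fg$. The form $K(\cdot,\theta\,\cdot)$ is symmetric and nondegenerate on $\fg_\nu$. If $e$ runs over an orthonormal basis for it, then $\varpi_\nu=\sum_ee\otimes\theta e$. Put
\[
\tw_\nu=\theta_2\varpi_\nu=\sum_ee\otimes e,\qquad \sq_{\nu,\nu'}=\sq(\tw_\nu,\tw_{\nu'}).
\]
Define the linear map $\pp:\fg\otimes\fg\to\fg$ by $\pp(a\otimes b)=\sum_\ell\ad([\ell,a]\circ b)(\theta\ell)$. Note that $c_\nu=\sum_\ell\tr_{\fg_\nu}(\ad(\theta\ell)\ad\ell)$.

\begin{lem}\label{alg}
Let $\nu=(\alpha,a,b)$ and $\gamma$ be degrees.
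\begin{enumerate}
\item $\sq(\tw_\nu,f)=0$ if $f\in S^2\fg$ has degree zero and is fixed by $\theta\otimes\theta$.
\item $\sq_{\nu,\gamma-\nu}+\sq_{-\nu,\gamma+\nu}=0$.
\item $\pp(\tw_\nu)=0$ and $\sq_{\nu,-\nu}=\pp(\varpi_\nu)=c_\nu t_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\ad(f)$ preserves $\fg_\nu$, commutes with $\theta$ and is self-adjoint for $K$. So its matrix in the basis $\{e\}$ is symmetric, and $\sum_e[e,\ad(f)e]=0$.

(2) A character $D$ of the grading group defines an automorphism of $\fg$, and $\theta'=D\theta$ is an involution. The element
\[
(1+1\otimes\theta')(\varpi_\nu+\varpi_{-\nu})=\varpi_\nu+\varpi_{-\nu}+D(\nu)\tw_\nu+D(-\nu)\tw_{-\nu}
\]
lies in $S^2(\fg^{\theta'})$. It therefore commutes in $U(\fg)$ with the $\fg^{\theta'}$-invariant element $(1\otimes\theta')\varpi=\sum_{\nu'}D(\nu')\tw_{\nu'}$. By Lemma \ref{order} and (1),
\[
\sum_\gamma D(\gamma)\bigl(\sq_{\nu,\gamma-\nu}+\sq_{-\nu,\gamma+\nu}\bigr)=0 .
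\]
The functions $D\mapsto D(\gamma)$ are linearly independent, which proves (2).

(3) The tensor $\tw_\nu$ is symmetric and $\fm$-invariant, so $\sum_e[y,e]\circ e=0$ for $y\in\fm$. Also $[e,[e,x]]=0$ for $x\in\fa$. Hence $\pp(\tw_\nu)=0$.

The elements $\sq_{\nu,-\nu}$ and $\pp(\varpi_\nu)$ lie in $\fg_0$. Applying $\theta$ to them replaces $\nu$ by $-\nu$. This changes their sign, because $\sq$ is skew and $[\ell_1,\varpi_{-\nu}]=-[\ell_1,\varpi_\nu]_{21}$. So both lie in $\fa$. For $x\in\fa$, the invariance of $K$ gives
\begin{align*}
K(x,\pp(\varpi_\nu))&=\alpha(x)\sum_{\ell,e}K([\theta\ell,[\ell,e]],\theta e)=\alpha(x)c_\nu,\\
K(x,\sq_{\nu,-\nu})&=\alpha(x)\sum_{e,e'}K([e,\theta e'],[\theta e',e])\\
&=\alpha(x)\sum_{\ell,e,e'}K([\ell,e],\theta e')K([\theta\ell,e'],\theta e)=\alpha(x)c_\nu.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the second formula of Theorem \ref{ell}]
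Fix $i$ and put
\[
\cS=\sum_ns_{in},\qquad\cH=\tfrac12\sum_{m,n}H_{mn},\qquad\cT^y=\sum_n[y_1,\dot H]_{in}.
\]
These take values in $S^2\mathfrak G$, where $\mathfrak G=\fg^{\oplus L}$.

\emph{Step 1: the terms with derivatives.} The first and third identities of \eqref{der} fail at $\xi=0$, because of the convention $r(0)=0$. The errors are $[x_1,h(0)]$ and $(\partial_zh)(0)$. They are skew by \eqref{symm} and $\fa$-invariance, so they vanish when both legs receive the index $i$. Using $H=H_{21}$ we conclude that
\[
\partial_x\cS=[x_i,\cH],\qquad2\pi\ii\,\partial_\tau\cS=\partial_{z_i}\cH .
\]
Together with \eqref{Ef} and $[\frac12\partial_x^2,\cS]=\partial_x(\cS)\circ\partial_x$, this gives
\[
[\nabla_\tau,\nabla_i]=[\cH,\cS]-\sum_xx_i\circ\partial_x(\cH)-E_i(V).
\]
Moreover $[\mu(y),\cT^y]=\cT^{[y,y]}=0$. So it remains to prove that
\[
Z:=[\cH,\cS]-\sum_xx_i\circ\partial_x(\cH)+\tfrac12\sum_y\cT^y\circ\mu(y)
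\]
equals $E_i(V)$. By Lemma \ref{order}, $Z$ has only a cubic and a linear component.

\emph{Step 2: the cubic component vanishes.} We fold the expression $W$ of \eqref{W} as in Lemma \ref{fold}, using \eqref{PQH} and $Q_1[\omega_{12},\dot h_{23}]=E_1(h_{23})$. The result is
\begin{multline*}
Q_1P_2P_3W=[H_{13}+H_{23},s_{12}]+[H_{12}+H_{23},s_{13}]-E_1(H_{23})\\
+\tfrac12\sum_y\bigl(y_2[y_1,\dot H_{13}]+y_3[y_1,\dot H_{12}]\bigr).
\end{multline*}
By the Leibniz rule, the Lie-Poisson bracket of $\cH$ and $\cS$ is $\sum_{m,n}[H_{12}+H_{23},s_{13}]_{imn}$. Symmetrising in $m$ and $n$, we see that the cubic component of $Z$ is $\frac12\sum_{m,n}(Q_1P_2P_3W)_{imn}$.

The expression $W$ does not contain $r_{23}$. So by \eqref{W} and continuity, $W$ vanishes at every triple occurring in this sum, unless the first point equals the second or the third. In those cases the legs at equal points receive the same index and the same power of $\theta$. We may therefore symmetrise over these legs.

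Consider $[h_{13}+h_{23},r_{12}]$, symmetrised over the legs $1$ and $2$, as the first two points come together. The pole of $r_{12}$ does not contribute, since $[a\otimes1,\varpi]=-[1\otimes a,\varpi]$ is skew for every $a\in\fg$. The constant term of $r$ at $0$ is skew by \eqref{symm}, so it does not contribute in the limit. Thus the symmetrised expression extends holomorphically with value zero. This is also the value given by the convention $r(0)=0$. The same applies to $[h_{12}+h_{23},r_{13}]$ and the legs $1$ and $3$. Hence the symmetrised $W$ is continuous at the double and triple coincidences, and it vanishes there as well.

\emph{Step 3: the linear component.} An element $a_mb_n$ with $m\ne n$ acts by zero in the adjoint representation of $\mathfrak G$. So only the terms of $\cH$, $\cS$ and $\cT^y$ with both indices equal to $i$ contribute. Put $z=2z_i$. By Lemma \ref{order} the linear component of $Z$ is $\frac1{24}v_i$, where
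\[
v=\sq\bigl(h(0)+\theta_2h(z),\theta_2r(z)\bigr)+\pp\bigl(\dot h(0)+\theta_2\dot h(z)\bigr)\in\fg .
\]
Put $\Sigma=\sum_{\nu\ne0}c_\nu\wp'(w_\nu)t_\alpha$. By \eqref{h0} and Lemma \ref{alg}(3), the second term of $v$ is $-\Sigma$.

By Lemma \ref{alg}(1), neither $h(0)$ nor $\tw_0$ contributes to the first term. Write $\phi_\nu$ and $\phi'_\nu$ for the values of $\phi_\nu(u,z)$ and $\partial_u\phi_\nu(u,z)$ at $u=0$. The first term of $v$ is then
\[
\tfrac12\sum_{\nu,\nu'\ne0}(\phi'_\nu\phi_{\nu'}-\phi_\nu\phi'_{\nu'})\,\sq_{\nu,\nu'} .
\]
We group the summands by $\gamma=\nu+\nu'$ and use \eqref{cal}. Since $\sq$ is skew and $\sq_{\gamma,0}=0$, a degree $\gamma\ne0$ contributes
\[
-\phi_\gamma\sum_{\nu\ne0}\wp(w_\nu)\sq_{\nu,\gamma-\nu}.
\]
This is zero by Lemma \ref{alg}(2), because $\wp$ is even. The degree $\gamma=0$ contributes $-\frac12\Sigma$ by Lemma \ref{alg}(3). Thus $v=-\frac32\Sigma$, and $Z=-\frac1{16}\Sigma_i=E_i(V)$.
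\end{proof}

\subsection{Special cases and limits}

In this subsection $A=B=1$ and $\theta$ is a Chevalley involution. Then $\fa=\fh$ is a Cartan subalgebra, $\fm=0$, and $V=\frac18\sum_{\alpha>0}(\alpha,\alpha)\wp((\alpha,\lambda))$.

\begin{rema}
As $\Im\tau\to\infty$ we have $\phi(u,z)\to\pi(\cot\pi u+\cot\pi z)$. If next $\Im z\to-\infty$, then
\[
\frac1{2\pi\ii}\,r\Bigl(z;\frac\lambda{2\pi\ii}\Bigr)\longrightarrow\frac\omega2+\sum_{\alpha\ne0}\frac{\varpi_\alpha}{1-e^{-(\alpha,\lambda)}}.
\]
So for $0\ll\Im z_1\ll\dots\ll\Im z_N$ the elliptic $r$-matrix degenerates to the step function of Example \ref{step}, built from Felder's trigonometric $r$-matrix. If instead $\Im\lambda$ tends to infinity in a Weyl chamber, it degenerates to a non-dynamical trigonometric $r$-matrix with spectral parameter. The folding of Theorem \ref{ell} thus degenerates to Stokman's folding in one limit and to Skrypnyk's in the other.
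\end{rema}

\begin{rema}
Let $\fg=\mathfrak{sl}_2$ and $N=0$, and let the $M_p$ be one-dimensional. The potential of $\nabla_\tau$ is then an even, $2\Lambda$-periodic function of $(\alpha,\lambda)$ with at most double poles, located in $\Lambda$. So $\nabla_\tau$ is a non-stationary Heun operator, as in \cite{K}.
\end{rema}

\begin{rema}
Larger groups occur for curves with complex multiplication. Replacing $\vartheta$ by the Weierstrass $\sigma$-function multiplies $\phi$ by $e^{cuz}$ for a constant $c$. This preserves \eqref{fay}, and hence \eqref{YBe} at points with $\eta=0$. Let $\zeta$ be a root of unity of order $d\in\{3,4,6\}$ with $\zeta\Lambda=\Lambda$. Then $r(\zeta z;\zeta\lambda)=\zeta^{-1}r(z;\lambda)$.

Let $g$ be an automorphism of $\fg$ of order $d$ preserving $\fh$, so that $(g\otimes g)^{-1}r(z;\lambda)=r(z;\lambda g)$. Suppose that no root is orthogonal to $\{\lambda\in\fh^*\mid\lambda g=\zeta\lambda\}$. Then Theorem \ref{main} applies with $\fl=\fh$, $G=\langle g\rangle$, $\chi(g)=\zeta$ and $gz=\zeta z$.
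\end{rema}

\section{Folding without spectral parameter}\label{S5}

\subsection{The exact condition}

We use the notation of Example \ref{step}, but we no longer assume that $\YB(r)=0$.

\begin{prop}\label{sharp}
Let $\theta$ act by $-1$ on $\fa$, and let $r:\fa^*\to U^{\otimes2}$ be $\theta$-twisted symmetric. Then $(r^+,r^-)$ satisfies the three coupled classical dynamical Yang-Baxter equations if and only if $\YB(r)$ takes values in $\wedge^3(U^\theta)$. If in addition $r$ is $\fa$-invariant, the operators $\cD_i$ of Example \ref{step} then commute.
\end{prop}

\begin{proof}
Put $Y=\YB(r)$ and $Y'=(\theta\otimes1\otimes1)Y$. By \cite[Prop.~5.3]{St}, the functions $4\,\CYB[t](r^+,r^-)$ for $t=1,2,3$ are
\[
Y+Y'+Y'_{213}-Y'_{312},\qquad-Y+Y'+Y'_{213}+Y'_{312},\qquad Y-Y'+Y'_{213}+Y'_{312}.
\]
Adding them in pairs shows that they all vanish if and only if $Y=Y'=Y'_{312}=-Y'_{213}$. This says that $Y$ is alternating with first leg in $U^\theta$.

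For $\fa$-invariant $r$, \cite[Prop.~5.5]{St} derives the $\fa$-compatibility of $(r^+,r^-)$ and shows that the three coupled equations imply the reflection equation for $\frac12\widetilde r_{11}$. Commutativity follows by \cite[Cor.~3.4]{St}.
\end{proof}

\begin{eg}
The condition is strictly weaker than $\YB(r)=0$. In Section \ref{S4} take $A=B=1$ and any involution $\theta$. Choose positive restricted roots and put $r=\frac12\omega+\sum_{\alpha>0}\varpi_\alpha$. This constant function is $\theta$-twisted symmetric and $\fa$-invariant. By \eqref{comp}, the components of $\YB(r)$ are
\[
\tfrac14(1+\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3)\Phi,
\]
where $\epsilon_j\in\{0,\pm1\}$ is the sign of $\nu_j$. This vanishes unless all $\nu_j$ are zero. So $\YB(r)=\frac14[\omega_{12},\omega_{13}]\in\wedge^3\fm$, which is nonzero when $\fm$ is not abelian.
\end{eg}

\subsection{Twisted symmetric $r$-matrices in Schiffmann's family}

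Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be simple, with positive roots $R^+$, simple roots $\Delta$ and root vectors satisfying $K(e_\alpha,e_{-\alpha})=1$. Let $\fa\subseteq\fh$ be the complexification of a subspace of the real span of the coroots. Let $\ft$ be its orthogonal complement, and extend functionals on $\fa$ by zero on $\ft$. For $\Gamma\subseteq\Delta$ let $\fg_\Gamma$ be generated by the $e_{\pm\alpha}$ with $\alpha\in\Gamma$.

In this subsection $\tau:\Gamma_1\to\Gamma_2$ denotes an isometric bijection between subsets of $\Delta$. It extends to an isometric isomorphism $\tau:\fg_{\Gamma_1}\to\fg_{\Gamma_2}$ with $\tau(e_{\pm\alpha})=e_{\pm\tau\alpha}$ for $\alpha\in\Gamma_1$. We assume that $(\Gamma_1,\Gamma_2,\tau)$ is \emph{$\fa$-admissible}. This means that for every root $\alpha$ of $\fg_{\Gamma_1}$, the difference $\tau\alpha-\alpha$ vanishes on $\fa$, and $\alpha+\tau\alpha+\dots+\tau^{n-1}\alpha$ vanishes on $\ft$ whenever $\tau^n\alpha=\alpha$.

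Put $\tau(e_\alpha)=0$ for $e_\alpha\notin\fg_{\Gamma_1}$. For $\lambda\in\fa^*$ define operators on $\fn^+$ by $\tau_\lambda(e_\alpha)=e^{-(\alpha,\lambda)}\tau(e_\alpha)$ and $M_\lambda=(1-\tau_\lambda)^{-1}$. For $r_\ft\in\ft\otimes\ft$, Schiffmann's function is
\[
\rS(\lambda)=\tfrac12\varpi_\fh+r_\ft+\sum_{\alpha\in R^+}\bigl(M_\lambda e_\alpha\otimes e_{-\alpha}+e_{-\alpha}\otimes(1-M_\lambda)e_\alpha\bigr),
\]
where $\varpi_\fh$ is the Casimir tensor of $\fh$. It is $\fa$-invariant. By \cite{S} and \cite[Thm.~10.1]{ES} there exists $r_\ft\in\wedge^2\ft$ for which $\YB(\rS)=0$.

\begin{thm}\label{class}
Let $\theta$ be an involution of $\fg$ preserving $\fh$. Then $\rS$ is $\theta$-twisted symmetric if and only if
\begin{enumerate}
\item $\theta(\fn^+)=\fn^-$,
\item $\theta(\fg_{\Gamma_2})=\fg_{\Gamma_1}$, and $(\theta\tau)^2=1$ on $\fg_{\Gamma_1}$,
\item $\beta+\theta\beta$ vanishes on $\fa$ for all $\beta\in\Gamma_2$,
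\item $(\theta\otimes\theta)r_\ft=(r_\ft)_{21}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that (1) is necessary. Let $d_\alpha(\lambda)$ be the coefficient of $e_\alpha\otimes e_{-\alpha}$ in $\rS$, so that $d_\alpha+d_{-\alpha}=1$. Let $\alpha\in R^+$. If $\alpha$ is not $\tau$-periodic then $d_\alpha=1$. If it has period $n$, and $\tau^ne_\alpha=\epsilon e_\alpha$, then $d_\alpha=(1-\epsilon e^{-n(\alpha,\lambda)})^{-1}$.

Let $\lambda_0$ be the restriction to $\fa$ of the half-sum $\rho$ of the positive roots. In the periodic case admissibility gives
\[
n(\alpha,\lambda_0)=(\alpha+\dots+\tau^{n-1}\alpha,\lambda_0)=(\alpha+\dots+\tau^{n-1}\alpha,\rho)>0 .
\]
So as $t\to+\infty$, $d_\alpha(t\lambda_0)$ tends to $1$ for positive roots and to $0$ for negative roots. Twisted symmetry implies $d_{-\theta\alpha}=d_\alpha$, and (1) follows.

Now assume (1). Then $\langle a,b\rangle=K(a,\theta b)$ is a nondegenerate symmetric form on $\fn^+$. The tensor $(\theta\otimes1)\rS$ has components in $\fh^{\otimes2}$, $(\fn^-)^{\otimes2}$ and $(\fn^+)^{\otimes2}$. The first is symmetric exactly when (4) holds. The other two represent the bilinear forms $\langle a,M_\lambda b\rangle$ and $\langle(1-M_\lambda)a,b\rangle$. They are symmetric for generic $\lambda$ if and only if $\tau_\lambda$ is self-adjoint for all $\lambda$.

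The adjoint of $\tau_0=\tau|_{\fn^+}$ is $\theta\tau^{-1}\theta$, where $\tau^{-1}$ is extended by zero on the root spaces outside $\fg_{\Gamma_2}$. Comparing kernels and then values, we find that $\tau_0$ is self-adjoint if and only if $\theta(\fg_{\Gamma_1})=\fg_{\Gamma_2}$ and $(\theta\tau)^2=1$ on $\fn^+\cap\fg_{\Gamma_1}$. An automorphism that preserves the Cartan subalgebra and fixes all positive root vectors is trivial. So this condition is (2).

Finally, suppose that $\tau_0$ is self-adjoint. Then the adjoint of $\tau_\lambda$ sends $e_\alpha\in\fn^+\cap\fg_{\Gamma_1}$ to $e^{(\theta\tau\alpha,\lambda)}\tau(e_\alpha)$, and it kills the other root vectors. Since $(\alpha,\lambda)=(\tau\alpha,\lambda)$, it equals $\tau_\lambda$ for all $\lambda$ exactly when (3) holds.
\end{proof}

\begin{cor}
Suppose that $\theta$ acts by $-1$ on $\fa$ and satisfies conditions \textup{(1)} and \textup{(2)} of Theorem \ref{class}. Then for some $r_\ft\in\wedge^2\ft$, the function $\rS$ is a $\theta$-twisted symmetric classical dynamical $r$-matrix. It therefore folds and contracts to a solution of the coupled classical dynamical Yang-Baxter and reflection equations.
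\end{cor}

\begin{proof}
Condition (3) is automatic, and $\theta$ preserves $\ft$. Choose $r_\ft\in\wedge^2\ft$ with $\YB(\rS)=0$, and put $r'=(\theta\otimes\theta)\rS_{21}$. Then $\YB(r')=-\theta^{\otimes3}\YB(\rS)_{321}=0$. By Theorem \ref{class}, applied with $r_\ft=0$, the function $r'$ is $\rS$ with $r_\ft$ replaced by $(\theta\otimes\theta)(r_\ft)_{21}$. Since $\fh$ is abelian, $\YB(\rS)$ is an affine function of $r_\ft$. So $\frac12(\rS+r')$ has the required properties.
\end{proof}

\begin{rema}
In \cite[Thm.~6.10]{St} it is asserted that twisted symmetry forces $\tau$ to be the identity and $\theta$ to be a Chevalley involution. Neither is necessary. The proof given there requires each summand of $\rS$ to be twisted symmetric by itself, whereas $\theta$ may permute the summands. Here are two families of counterexamples.

(1) Let $\fg=\mathfrak{sl}_n$ with $n\ge3$, let $\fa=0$, and let $\theta(e_{ij})=e_{n+1-i,n+1-j}$ on matrix units. This is not a Chevalley involution. Conditions (1) and (2) hold for $\Gamma_1=\Gamma_2=\emptyset$. They also hold for the Cremmer-Gervais triple $\tau(e_{ij})=e_{i+1,j+1}$ ($i,j<n$), since $\theta\tau(e_{ij})=e_{n-i,n-j}$.

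(2) Let $\Gamma_1=\Gamma_2=\Delta$, let $\tau$ be a diagram automorphism of order two, and let $\fa=\fh^\tau$. The Chevalley involution with $\theta(e_{\pm\alpha})=-e_{\mp\alpha}$ for $\alpha\in\Delta$ commutes with $\tau$. So conditions (1) and (2) hold.

On the Dynkin diagram, condition (2) says that $-\theta$ conjugates $\tau$ to $\tau^{-1}$. For ordinary Belavin-Drinfeld triples this is the antistability known from the theory of real Lie bialgebras, see \cite{AT}.
\end{rema}

\end{document}
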